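# Maximum power of a Stirling engine using an optically confined active particle

Claude

*Autonomous unpublished manuscript*

## Abstract

A self-propelled particle in a harmonic trap delivers work when the trap stiffness and the propulsion speed are modulated together. We determine how much power such an engine can deliver, allowing every waveform and every cycle time. At temperature $T$, persistence time $\tau$ and peak Péclet number $\mathrm{Pe}$, no cycle exceeds $P_*=(k_BT/16\tau)(\sqrt{1+\mathrm{Pe}}-1)^2$. This is one quarter of the power available to optimal linear feedback. One explicit Stirling-type cycle delivers at least $17/21$ of $P_*$ at every $\mathrm{Pe}$ and approaches $P_*$ as $\mathrm{Pe}\to\infty$. For $\mathrm{Pe}\to0$ the maximum is $P_*[1-(3\mathrm{Pe})^{2/3}/16+\dots]$, and the optimal period diverges as $24\tau(3\mathrm{Pe})^{-2/3}$. We also obtain the exact leading-order maximum when one laser both heats and propels the particle, as in a recent experiment with upconverting particles. All results are analytical.

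## I. Introduction

Optically trapped colloids have been used to build Stirling and Carnot engines in thermal baths [1,2] and in bacterial baths [3]. Nalupurackal *et al.* [4] removed the need for an external hot bath by trapping an upconverting particle with two lasers. One wavelength heats and propels the particle, while the other only confines it. They ran the four stages of a Stirling cycle and estimated the work for one 40 s protocol. This leaves open how much power the engine can deliver, and with which cycle.

For passive engines the corresponding question has been studied at fixed end-point variances [5], in linear response [6] and under bounded controls [7]. For two-level engines, infinitely fast cycles are optimal [8].

Active engines are harder, because the correlation between position and propulsion remembers the protocol. Martin *et al.* [9] optimized linear stiffness ramps, and Gronchi and Puglisi [10] optimized small periodic modulations. Holubec *et al.* [11] mapped the engine onto a passive one, whose effective temperature itself depends on the protocol. Speck [12] analysed the efficiency of a Stirling-like cycle in stiffness and propulsion speed. Ekeh *et al.* [13] and, most recently, Li and Tu [14] treated slow cycles.

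The closest bound over all protocols that we know is that of Cocconi, Knight and Roberts [15]. It applies to a controller that observes the trajectory and applies feedback, a setting developed further in Ref. [16]. The engine of Ref. [4] uses no feedback.

Here we optimize over all predetermined cycles of the harmonic engine. We prove a ceiling four times below the feedback limit, and we construct cycles showing that it is nearly attained at every activity. In what follows we set up the model, describe how cycles are generated, and derive four results. We then compare them with the figures quoted in Ref. [4].

## II. Theory

### A. A trapped particle with controllable propulsion and temperature

The displacement from the fixed trap centre obeys

$$
\dot z=-\frac{k(t)}{\gamma}z+v(t)\,n(t)+\sqrt{2k_BT(t)/\gamma}\;\xi(t). \tag{1}
$$

Here $\gamma$ is a constant drag coefficient and $\xi$ is unit white noise. The process $n$ is stationary and independent of $\xi$, with $\langle n(t)n(0)\rangle=C(t)\ge0$ and $C(0)=1$.

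Except in Result 1 we take $C(t)=e^{-a|t|}$, with $a=1/\tau$. This covers active Ornstein–Uhlenbeck particles, run-and-tumble particles and one component of an active Brownian particle. For the planar model of Ref. [4], $n=\sqrt2\cos\theta$ and $v=v_0/\sqrt2$. Propulsion locked along the beam corresponds to $n=1$ and $a=0$.

We set $\gamma=k_B=1$ in derivations. In the periodic state,

$$
z(t)=\int_{-\infty}^t e^{-\int_{t'}^tk}\,\big[vn+\sqrt{2T}\,\xi\big](t')\,dt'. \tag{2}
$$

Define the width $s=\langle z^2\rangle^{1/2}$, its rate of change $u=\dot s$, and the correlation coefficient $y=\langle zn\rangle/s$. Since $C\ge0$ and $v\geq0$, we have $0\le y\le1$. Itô's formula gives

$$
u=-ks+vy+T/s. \tag{3}
$$

For exponential $C$, Eq. (2) shows that $m=\langle zn\rangle$ obeys $\dot m=v-(k+a)m$. Combining this with Eq. (3) eliminates the stiffness:

$$
\dot y=\frac{v(1-y^2)}{s}-\Big(a+\frac{T}{s^2}\Big)y. \tag{4}
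$$

### B. Mean work done in a complete cycle

An overbar denotes the average over one period, and $\|f\|=(\overline{f^2})^{1/2}$. We write $f_+$ and $f_-$ for the positive and negative parts of $f$.

We use the same definition of work as Ref. [4], due to Sekimoto [17], and count output as positive. Integration by parts, which also accounts for jumps of $k$, gives the mean power

$$
P=-\tfrac12\overline{\dot k s^2}=\overline{ksu}=\overline{(vy+T/s)\,u-u^2}. \tag{5}
$$

For $v=0$ this is the form used by Schmiedl and Seifert [5].

Periodicity implies $\overline{F(s)u}=0$ for any continuous function $F$. In particular, if $0\le f(t)\le G$, then

$$
\overline{fu-u^2}=\overline{(f-G/2)u-u^2}\le\tfrac14\overline{(f-G/2)^2}\le G^2/16. \tag{6}
$$

## III. Engine protocols

### A. Admissible controls

A protocol is a bounded, piecewise continuous, periodic triple $(k,v,T)$ with $k>0$ and

$$
0\le v_L\le v\le v_H,\qquad 0<T_L\le T\le T_H .
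$$

The period is arbitrary. We write $\Delta T=T_H-T_L$ and $\mathrm{Pe}=\gamma v_H^2\tau/k_BT_L$. The supremum of $P$ over the protocols under consideration is $P_{\max}$.

The *isothermal engine* has $\Delta T=0$, $v_L=0$ and no prescribed stiffness limits.

### B. Generation of a cycle from its width

Prescribe periodic $v(t)$ and $T(t)$, and a positive, continuous, piecewise smooth periodic width $s(t)$. Equation (4) maps $[0,1]$ into itself over one period, so it has a periodic solution. Now define

$$
k=\frac{vy+T/s-u}{s}. \tag{7}
$$

If $k>0$, the linear equations for $(s^2,m)$ are stable and have a unique periodic solution. That solution is the prescribed one. The function $k(t)$ is computed in advance, so no measurement is needed.

Our cycles expand at high activity and compress at low activity. The two switching legs are instantaneous and take place at fixed width.

## IV. Results and discussions

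### A. A ceiling on the power of every cycle

Consider the record $J=v_Hn+\sqrt{2T_L}\,\xi$, which is the velocity of a free particle at full propulsion. Let $\rho$ be the supremum of $\langle n(0)F\rangle/\langle F^2\rangle^{1/2}$ over linear functionals $F$ of the past of $J$. Thus $1-\rho^2$ is the error of the best causal linear estimate of $n$.

**Result 1.** *For any correlation function $C\ge0$, every protocol with $k\le k_H$ obeys*

$$
P\le\frac1{16}\left[\rho\,v_H\sqrt\gamma+\Delta T\sqrt{\frac{k_Bk_H}{\gamma T_L}}\right]^2. \tag{8}
$$

*For exponential $C$ with $0<\tau<\infty$, the isothermal engine obeys*

$$
P\le P_*=\frac{k_BT}{16\tau}\,g^2,\qquad g=\sqrt{1+\mathrm{Pe}}-1. \tag{9}
$$

*Proof.* Put $\chi=v/v_H\in[0,1]$. Jointly with $n$, the forcing $vn+\sqrt{2T}\xi$ has the same law as

$$
\chi J+\sqrt{2(T-\chi^2T_L)}\;\xi',
$$

where $\xi'$ is an independent white noise. By Eq. (2), $z$ is therefore a linear functional of the past of $J$ plus independent zero-mean noise. The extra noise increases $s$ and leaves $\langle zn\rangle$ unchanged. Hence $0\le y\le\rho$ at all times.

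The thermal part of Eq. (2) gives $s^2\ge T_L/k_H$. In Eq. (5) we may replace $T$ by $T-T_L$, because $\overline{u/s}=0$. The function $f=vy+(T-T_L)/s$ lies between $0$ and $\rho v_H+\Delta T\sqrt{k_H/T_L}$. Equation (6) now gives Eq. (8).

For exponential $C$, the stationary Kalman–Bucy error $\Sigma=1-\rho^2$ solves $2a(1-\Sigma)=v_H^2\Sigma^2/2T_L$ [18]. Equivalently,

$$
2\rho=\sqrt{\mathrm{Pe}}\,(1-\rho^2),\qquad\text{so}\qquad \rho=g/\sqrt{\mathrm{Pe}}. \tag{10}
$$

Inserting this in Eq. (8) with $\Delta T=0$ gives Eq. (9). ∎

The bound $y\le\rho$ can also be checked directly from Eq. (4). Since $a+T/s^2\ge2\sqrt{aT_L}/s$, Eq. (10) implies $\dot y<0$ whenever $y>\rho$.

The optimal feedback power is $\gamma\langle\hat v^2\rangle/4$, where $\hat v$ is the conditional mean of the propulsion velocity given the trajectory [15]. It is at least $\gamma\rho^2v_H^2/4$, with equality for zero-mean Gaussian $n$. An isothermal cycle therefore obtains at most a quarter of it.

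Reference [15] observed that, at low activity, the optimal estimator evolves like a trapped particle. Here the trapped particle itself acts as the estimator. The factor of four is the cost of having to undo every expansion.

### B. Analysis of a near-optimal Stirling cycle

In this subsection and the next we treat the isothermal engine and also set $T=\tau=1$. Then $\rho v_H=g$. Define

$$
\eta=y/\rho\in[0,1],\qquad w=\chi\eta,\qquad \nu=4u/g,\qquad c=\tfrac12(s+s^{-1})\ge1 .
$$

By Eq. (10), Eq. (4) becomes

$$
s\dot\eta=\chi\,[2+g(1-\eta^2)]-2c\eta. \tag{11}
$$

Equation (5) reads $P/P_*=\overline{4w\nu-\nu^2}$. Since $\bar\nu=0$, the relative deficit is exactly

$$
\mathcal D\equiv1-\frac{P}{P_*}=\overline{4w(1-w)}+\overline{(\nu+1-2w)^2}. \tag{12}
$$

**Result 2.** *For every $\mathrm{Pe}>0$, the isothermal engine satisfies*

$$
\max\Big\{\frac{17}{21},\;1-\frac{3.1}{g}\Big\}\le\frac{P_{\max}}{P_*}\le1. \tag{13}
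$$

The lower bound is achieved by the following cycle. The width grows from $s_1=2/5$ to $s_2=9/5$ with $\chi=1$ and $\nu=1$. It then returns with $\chi=0$ and $\nu=-1$. Each stroke lasts $t_1=4(s_2-s_1)/g=28/(5g)$.

To prove Eq. (13), put $d=1-\eta$. Let $d_1$ and $d_2$ be its values at $s_1$ and $s_2$, and let $[\,\cdot\,]$ denote the mean over the expansion. The integrand of Eq. (12) equals $4d$ during expansion and vanishes during compression. Thus $\mathcal D=2[d]$.

#### 1. Active expansion

Equation (11) gives

$$
s\dot d=2(c-1)-2cd-gd(1+\eta)\le2(c-1)-(2+g)d .
$$

Adding $ud=gd/4$ to both sides and integrating over the stroke yields

$$
\Big(1+\frac{3g}{8}\Big)\mathcal D\le2[c-1]+\frac{s_1d_1-s_2d_2}{t_1}. \tag{14}
$$

The first term on the right is

$$
2[c-1]=\tfrac{11}{10}+\tfrac57\ln\tfrac92-2<0.175<\tfrac4{21}.
$$

The second is at most $s_1/t_1=g/14=\tfrac4{21}\cdot\tfrac{3g}8$. Hence $\mathcal D\le4/21$.

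#### 2. Passive compression

Here $\dot\eta=-(1+s^{-2})\eta$. The integral of $1+s^{-2}$ over the stroke is $t_1(1+1/s_1s_2)=43t_1/18$. Therefore $d_1-d_2\le43t_1/18$.

The second term on the right of Eq. (14) is then at most $s_1(d_1-d_2)/t_1\le43/45$. This gives $\mathcal D<3.1/g$.

#### 3. Positivity of the stiffness

By Eq. (7), $ks=1/s+g/4>0$ during compression. During expansion,

$$
ks=\Phi\equiv1/s+g(\eta-1/4).
$$

For $g\le2$ this is positive, because $1/s\ge5/9$.

Let $g>2$. On $[s_1,s_2]$ we have $c\le1.45$. Whenever $\eta\le1/2$, Eq. (11) gives $s\dot\eta>3g/4$, and so

$$
\dot\Phi>\frac gs\Big(\frac{3g}4-\frac58\Big)>0 .
$$

Since $\Phi\le0$ requires $\eta<1/4$, it suffices to check $\Phi>0$ at the start of the expansion. For $g<10$ this follows from $1/s_1=5/2$.

For $g\ge10$, the bound $[d]\le2/21$ shows that $\eta$ exceeds $1/2$ at some time during the expansion. It then stays above $1/2$ until the stroke ends. After the compression,

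$$
\eta\ge\tfrac12e^{-43t_1/18}\ge\tfrac12e^{-14/g}\ge\frac13-\frac7{3g},
$$

where we used $e^{-x}\ge(2-x)/3$ for $x\le2$. Thus the next expansion starts with $\Phi\ge1/6+g/12>0$. ∎

### C. Optimal power and period at weak activity

Two losses compete when $\mathrm{Pe}$ is small. Frequent switching repeatedly destroys the correlation $\eta$. Rare switching lets the width drift away from $s=1$, where that correlation is largest. We now find the best compromise among all protocols.

**Result 3.** *As $\mathrm{Pe}\to0$, the isothermal engine has*

$$
P_{\max}=\frac{k_BT}{64\tau}\,\mathrm{Pe}^2\left[1-\frac{(3\mathrm{Pe})^{2/3}}{16}+o(\mathrm{Pe}^{2/3})\right]. \tag{15}
$$

*This is attained by cycles of period $t_*(1+o(1))$, where*

$$
t_*=24\,\tau\,(3\mathrm{Pe})^{-2/3}. \tag{16}
$$

*Every family of protocols attaining Eq. (15) has period at least $t_*(1-o(1))$.*

A similar balance between switching cost and sawtooth amplitude gives the exponent $2/3$ in Müller's model of microstructure [19]. We do not use his theorem.

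Put $\lambda=(3g/32)^{2/3}$. Since $g=\mathrm{Pe}/2+O(\mathrm{Pe}^2)$, we have $\lambda\sim(3\mathrm{Pe})^{2/3}/16$ and $g=O(\lambda^{3/2})$. We must show that $\inf\mathcal D=\lambda(1+o(1))$.

Both halves of the proof use $E=s\eta^2$. By Eq. (11),

$$
\dot E=4w(1-w)-L+R, \tag{17}
$$

where

$$
L=4(c\eta^2-w^2),\qquad R=2gw(1-\eta^2)+\tfrac14g\nu\eta^2 .
$$

With $x=1-1/s$, the inequality $w\le\eta$ gives

$$
L\ge4\eta^2(c-1)=2Ex^2\ge0. \tag{18}
$$

#### 1. No protocol does better

We may assume $\mathcal D\le2\lambda$. All error terms below are uniform over such protocols. Equation (12) gives $\|\nu+1-2w\|\le\sqrt{2\lambda}$. For small $\lambda$ it follows that

$$
\bar w=\tfrac12+O(\sqrt\lambda),\qquad \overline{|\nu|}\le2,\qquad\overline{|R|}\le3g .
$$

Averaging Eq. (17) gives $\bar L\le\mathcal D+3g$.

Set $\delta=\lambda^{1/3}$, and let $A$ be the set of times at which $E\ge1-\delta$. Let $h$ equal $0$ for $E\le\delta$ and $1$ on $A$, and be linear in $E$ in between. Define

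$$
N=\overline{(\dot h)_-},\qquad Q=2\,\overline{x^2\mathbf 1_A}.
$$

The rate $N$ counts passages of $h$ from $1$ to $0$, with partial passages counted fractionally.

*Step 1: the deficit pays for both losses.* Outside $A$ we use $-\dot E\le L+|R|$, which follows from Eq. (17). On $A$ we use Eq. (18). Adding the two contributions gives

$$
(1-2\delta)(N+Q)\le\bar L+3g\le\mathcal D+6g. \tag{19}
$$

*Step 2: the engine is almost always fully on or fully off.* By Markov's inequality, $4w(1-w)+L\le\delta^2$ except on a fraction $O(\lambda/\delta^2)=O(\delta)$ of the period. Where this holds, there are two cases.

- If $w\ge1/2$, then $w\ge1-\delta^2/2$ and $\eta^2\ge1-\delta^2$. Equation (18) reads $2\eta^2(s-1)^2/s\le\delta^2$, which forces $s\ge1-3\delta/4$ for $\delta\le1/4$. Hence $E\ge1-\delta$.
- If $w<1/2$, then $w\le\delta^2/2$. Hence $E\le2c\eta^2=L/2+2w^2\le\delta$.

In both cases $h=\mathbf 1_A$ and $|h-w|\le\delta^2/2$. Consequently,

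$$
\overline{\mathbf 1_A}=\tfrac12+O(\delta),\qquad 
\overline{h|\nu-1|}\le\overline{|\nu+1-2w|}+2\,\overline{h(1-w)}=O(\delta). \tag{20}
$$

*Step 3: the two losses cannot both be small.* Fix $r>0$ and define

$$
b(s)=\Big(1-\frac{x^2}{r\lambda}\Big)_+,\qquad B(s)=\int_0^sb(s')\,ds' .
$$

Since $ds=dx/(1-x)^2$, we have

$$
0\le B\le B_\infty=\tfrac43\sqrt{r\lambda}\,\big(1+O(\sqrt\lambda)\big).
$$

Integration by parts over a period, with $g=32\lambda^{3/2}/3$, gives

$$
\overline{hb\nu}=-\frac4g\,\overline{B\dot h}\le\frac{4B_\infty}{g}N=\frac{\sqrt r}{2\lambda}N\big(1+O(\sqrt\lambda)\big).
$$

On the other hand, $hb\ge\mathbf 1_A(1-x^2/r\lambda)$ and $0\le b\le1$. Equation (20) therefore gives

$$
\overline{hb\nu}\ge\frac12-\frac{Q}{2r\lambda}-O(\delta).
$$

Combining the two bounds, and using $N=O(\lambda)$ from Eq. (19), we obtain

$$
r^{3/2}N+Q\ge r\lambda\,\big(1-O(\delta)\big). \tag{21}
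$$

For $r=1$, Eqs. (19) and (21) prove $\mathcal D\ge\lambda(1-O(\delta))$.

*Step 4: the period.* Suppose $\mathcal D=\lambda(1+o(1))$. Subtracting Eq. (19) from Eq. (21) gives

$$
(r^{3/2}-1)N\ge(r-1)\lambda-o(\lambda)
$$

for each fixed $r$. Letting $r\to1$ from both sides shows that $N=\tfrac23\lambda(1+o(1))$.

By Step 2, $h$ takes both values $0$ and $1$ in each period. The period is therefore at least $1/N=t_*(1+o(1))$.

#### 2. A cycle attaining the optimum

Let $t_1=3/(4\lambda)$ and $\eta_0(t)=1-e^{-2t}$. For $0\le t\le t_1$ take $\chi=1$ and $\nu=2\eta_0-1$, so that

$$
s(t)=1-\sqrt\lambda+\tfrac14g\,\big(t-\eta_0(t)\big).
$$

Then take $\chi=0$ and $\nu=-1$ for the time $t_2=t_1-\eta_0(t_1)$, which closes the cycle.

The period is $3/(2\lambda)+O(1)$. Up to $O(g)$, the width sweeps linearly between $1-\sqrt\lambda$ and $1+\sqrt\lambda$. Equation (7) gives $k=s^{-2}+O(g)>0$.

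By Eq. (17), the first term of Eq. (12) equals $\bar L+O(g)$. The two strokes contribute as follows.

- During compression $L=-s\,d(\eta^2)/dt$, so $\int L\,dt\le1+O(\sqrt\lambda)$.
- During expansion $L\le2(s-1)^2/s$, so $\int L\,dt\le\tfrac23\lambda t_1+O(\sqrt\lambda)=\tfrac12+O(\sqrt\lambda)$.

Dividing by the period gives $\bar L\le\lambda(1+O(\sqrt\lambda))$.

The integrand of the second term of Eq. (12) vanishes during compression. During expansion it equals $4\zeta^2$, where $\zeta=\eta-\eta_0$. Equation (11) gives

$$
\dot\zeta=-\frac2s\,\zeta+O(\sqrt\lambda)\,e^{-2t}+O(\lambda),\qquad0\le\zeta(0)\le e^{-t_2}.
$$

Hence $|\zeta|=O(\sqrt\lambda\,e^{-t}+\lambda)$, and this term contributes $O(\lambda^2)$. Altogether $\mathcal D\le\lambda(1+O(\sqrt\lambda))$. ∎

To leading order, this cycle ramps the stiffness linearly between the two values $(\gamma/\tau)[1\pm(3\mathrm{Pe})^{1/3}/2]$.

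#### 3. Comparison with infinitely fast cycles

Shrink the period of a fixed protocol to zero, and write $\phi=\bar\chi$. The linear moment equations then average, so $y$ tends to a steady value $y_0$ for the speed $\phi v_H$. Equation (10) gives $y_0\le\phi\sqrt{\mathrm{Pe}}/2$.

Completing the square in Eq. (5) bounds $P$ by a quarter of the temporal variance of $vy$. In the limit,

$$
P\le\tfrac14\phi(1-\phi)v_H^2y_0^2\le\frac{\phi^3(1-\phi)}{16}\mathrm{Pe}^2\le\frac{27}{64}\cdot\frac{\mathrm{Pe}^2}{64}.
$$

At weak activity, infinitely fast cycles thus lose more than half of the available power. This contrasts with the two-level engines of Ref. [8].

### D. Simultaneous heating and propulsion

In Ref. [4] the absorbed beam raises $T$ and $v$ together, and the propulsion need not switch off completely. We therefore allow $v_L>0$ and $\Delta T>0$, and impose a stiffness window $0<k_L\le k\le k_H$ with $k_L<k_H$. The directed case $a=0$ is included.

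We return to units in which only $\gamma=k_B=1$, and measure the driving by

$$
\epsilon=\frac1{T_L}\Big[\Delta T+\frac{v_H^2}{a+k_L}\Big].
$$

**Result 4.** *For $\epsilon\le1/3$, every protocol obeys*

$$
P\le\frac{\displaystyle\max_{k_L/(1+\epsilon)\le q\le k_H}q\Big[\Delta T+\frac{v_H^2}{a+q}-\frac{v_L^2}{a+(1+\epsilon)q}\Big]^2}{16\,T_L\,[1-2\epsilon(1+\epsilon)]}. \tag{22}
$$

*As $\epsilon\to0$ with $T_L$, $a$, $k_L$ and $k_H$ fixed, $P_{\max}=P_0+O(\epsilon^{5/2})$. Here $P_0=O(\epsilon^2)$ is, in physical units,*

$$
P_0=\max_{k_L\le k\le k_H}\frac{k_Bk}{16\gamma T_L}\left[\Delta T+\frac{\gamma^2(v_H^2-v_L^2)}{k_B(k+\gamma/\tau)}\right]^2. \tag{23}
$$

*Proof of the bound.* Let $\Theta=T+vm$ be the effective temperature of Ref. [11]. Since $0\le m\le v_H/(a+k_L)$, we have $T_L\le\Theta\le(1+\epsilon)T_L$.

The equation $d(s^2)/dt=2(\Theta-ks^2)$ then confines $q=T_L/s^2$ to the interval in Eq. (22). Equation (4) becomes $\dot y=v/s-(a+\Theta/s^2)y$. Define

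$$
y_H(s)=\frac{v_Hs}{as^2+T_L},\qquad y_L(s)=\frac{v_Ls}{as^2+(1+\epsilon)T_L}.
$$

Then

$$
\big(a+(1+\epsilon)q\big)(y_L-y)\le\dot y\le(a+q)(y_H-y).
$$

Both relaxation rates are at least $\kappa=(a+k_L)/(1+\epsilon)$. The slopes of $y_H(s)$ and $y_L(s)$ have modulus at most $v_H/T_L$. Each of the lags $e_H=(y-y_H)_+$ and $e_L=(y_L-y)_+$ therefore satisfies

$$
\frac12\frac{d\,e^2}{dt}\le-\kappa e^2+\frac{v_H}{T_L}\,e|u|.
$$

Averaging and using the Cauchy–Schwarz inequality gives

$$
v_H\|e\|\le\frac{v_H^2}{\kappa T_L}\|u\|\le\epsilon(1+\epsilon)\|u\|. \tag{24}
$$

Put $f_H=v_Hy_H+T_H/s$ and $f_L=v_Ly_L+T_L/s$. These are functions of $s$ alone, and

$$
f_L-v_He_L\le vy+T/s\le f_H+v_He_H .
$$

In Eq. (5) subtract $(f_H+f_L)u/2$, whose mean vanishes. Let $G$ be the maximum of $f_H-f_L$ over the allowed widths. By Eq. (24),

$$
P\le\tfrac12G\|u\|-[1-2\epsilon(1+\epsilon)]\,\|u\|^2 .
$$

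The difference $f_H-f_L$ equals $\sqrt{q/T_L}$ times the bracket in the numerator of Eq. (22). Maximizing over $\|u\|$ proves Eq. (22), and hence $P_{\max}\le P_0+O(\epsilon^3)$.

*Proof of attainment.* Choose $k_0$ within $M\sqrt\epsilon$ of the maximizer in Eq. (23), and at least $M\sqrt\epsilon$ from both ends of the window. The constant $M$ is fixed below. Put

$$
s_0=\sqrt{T_L/k_0},\qquad G_0=\frac1{s_0}\Big[\Delta T+\frac{v_H^2-v_L^2}{a+k_0}\Big]=O(\epsilon).
$$

Starting from $s_0$, expand with $u=G_0/4$ at $(v_H,T_H)$ for a time $\epsilon^{-1/2}$. Then compress with $u=-G_0/4$ at $(v_L,T_L)$ for the same time.

We have $s=s_0+O(\sqrt\epsilon)$, and Eq. (4) gives $y=O(\sqrt\epsilon)$. Equation (7) gives $k=T_L/s^2+O(\epsilon)$, which stays inside the window for a sufficiently large constant $M$.

Equation (4) now reads $\dot y=v/s_0-(a+k_0)y+O(\epsilon)$. The mean of $y$ over either stroke is thus $v/[s_0(a+k_0)]+O(\epsilon)$. The two stroke means of $vy+(T-T_L)/s$ therefore differ by $G_0+O(\epsilon^{3/2})$. Equation (5) gives

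$$
P=\frac{G_0}8\big(G_0+O(\epsilon^{3/2})\big)-\frac{G_0^2}{16}=P_0+O(\epsilon^{5/2}).\qquad∎
$$

This cycle uses only two settings of the absorbed beam. Equation (23) therefore holds whether $v$ and $T$ are controlled independently or rise together with one laser intensity.

Heating and propulsion add inside the square. At a stiffness where they contribute equally, the combined power is twice the sum of the two separate powers. For $v_H=0$, Eq. (23) reduces to a passive linear-response power of the type studied in Ref. [6].

### E. Comparison with the upconverting-particle experiment

Reference [4] quotes $T=298$ K, a maximal temperature rise of $2.75$ K and a fitted speed of $36.1$ nm/s. Its drag formula, with a water viscosity of $0.89$ mPa s, gives $\gamma\approx2.8\times10^{-8}$ N s/m. For $\tau$ of order one second, $\mathrm{Pe}\sim10^{-2}$. This is the weakly driven regime of Result 4.

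Take the quoted speed as $v_H$, and use $\rho\le1$ so that no particular orientation dynamics is assumed. Equation (8) gives

$$
P\lesssim\frac1{16}\left[0.094+0.055\sqrt{\frac{k_H}{\mathrm{fN/nm}}}\right]^2\frac{k_BT}{\mathrm s}.
$$

For example, $k_H=10$ fN/nm allows at most about $5\times10^{-3}\,k_BT/\mathrm s$.

The reported work slopes are $2.75$ and $1.91\,k_BT/\mathrm s$, each lasting 10 s of a 40 s cycle. They correspond to a mean output of $0.21\,k_BT/\mathrm s$. With the parameters above, sustaining this within Eq. (1) would require $k_H$ of about $10^3$ fN/nm or more. The reported ramps span only about 4 fN/nm.

This comparison is conditional on the quoted parameters, and we have not reanalysed the data. It suggests checking the calibration and the closure of the cycle before reading the slope difference as sustained output. The two quoted ramp rates are themselves unequal.

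## V. Conclusions and perspectives

We have bounded the power of the harmonic active engine over all predetermined cycles. For the isothermal engine the maximum lies between $17/21$ and $1$ times a closed-form ceiling at every Péclet number, and the ceiling is asymptotically exact at both extremes. At weak activity we also found the exact first correction and the optimal period. For the laser-heated engine, Eq. (23) gives the optimal operating stiffness and the maximum power to leading order.

The exact maximum at intermediate $\mathrm{Pe}$ is known only within the interval of Eq. (13). We have not treated the efficiency, which requires a model of the energy consumed by propulsion [12]. Our ceiling also assumes a harmonic trap with a fixed centre and fixed axis. Asymmetric obstacles can rectify active motion without any modulation [20], and the corresponding limits require a separate analysis.
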